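\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal P}
\renewcommand{\O}{\mathcal O}

\title{An elementary proof of the Lipschitz regularity of entropy and escape rate on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ledrappier proved that, on a Gromov hyperbolic group, the entropy and the escape rate are locally Lipschitz among the nondegenerate probabilities with a given finite support. We give a short proof which works at finite time and needs no boundary, no Green metric and no symmetry assumption.
\end{abstract}

\section{Introduction}

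This note gives a new proof of the main theorem of Ledrappier's paper \cite{L}. Let $G$ be an infinite group with identity $e$ and a finite symmetric generating set $S$, and write $|x|$ for the word length of $x$. Fix a finite set $F\subset G$ with $\bigcup_n F^n=G$. The probabilities whose support is exactly $F$ form an open simplex $\M(F)$, on which we use the distance $\|p-q\|=\max_{s\in F}|p(s)-q(s)|$. For $p\in\M(F)$, with convolution powers $p^{(n)}$, put
\[
H_n(p)=-\sum_{x\in F^n}p^{(n)}(x)\ln p^{(n)}(x),\qquad
L_n(p)=\sum_{x\in F^n}|x|\,p^{(n)}(x).
\]
Both sequences are subadditive. The \emph{entropy} \cite{Av} and the \emph{escape rate} are the limits $h_p=\lim_n H_n(p)/n$ and $\ell^S_p=\lim_n L_n(p)/n$.

\begin{theo}[Ledrappier]\label{main}
If $G$ is Gromov hyperbolic, every point of $\M(F)$ has a neighborhood $\O$ such that, for some constant $C$ and all $p,q\in\O$,
\[
|h_p-h_q|\le C\|p-q\|,\qquad |\ell^S_p-\ell^S_q|\le C\|p-q\|.
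\]
\end{theo}

This is the sense in which Lipschitz continuity on $\M(F)$ is established in \cite{L}. In general, no single constant works on the whole simplex; see Remark~\ref{local}.

Continuity of the two functions is due to Erschler and Kaimanovich \cite{EK}. The proof of Theorem~\ref{main} in \cite{L} combines Ancona's inequalities and description of the Martin boundary \cite{An}, contraction of cones, a symbolic coding of horofunctions and transfer operators. Gou\"ezel \cite{Go} developed the boundary approach further and obtained analyticity for nonamenable $G$. For symmetric probabilities, Mathieu \cite{M} had obtained differentiability from a central limit theorem in the Green metric. The work closest to ours is that of Mathieu and Sisto \cite{MS}, who replace boundaries by deviation inequalities. For the entropy, they consider symmetric probabilities and need three further steps: the identification of $h_p$ with the escape rate in the Green metric \cite{BHM1}, a deviation inequality in that metric, and a control of its dependence on $p$. Choi \cite{Ch} treats the escape rate for much more general actions, and proves continuity of the entropy. These later papers go beyond Theorem~\ref{main}; our only aim is a simpler proof of it.

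We bound the derivatives of $H_n/n$ and $L_n/n$ uniformly in $n$. Mark one of the first $n$ steps of the walk uniformly at random, and write the position at time $n$ as $X_n=U\sigma V$, where $\sigma$ is the marked step. The two derivatives are the covariances of a bounded function of $\sigma$ with $-\ln p^{(n)}(X_n)$ and with $|X_n|$. Since $\sigma$ is independent of $(U,V)$, it is enough to approximate these two variables by functions of $(U,V)$, with an error bounded in $L^1$. For the entropy, this amounts to saying that, given $X_n$, the location of the marked step is spread over about $n$ places. There are no fewer because the walk is transient, and no more because it stays close to a geodesic.

The last argument, in Proposition~\ref{influence}, is the part that we believe to be new. The covariance formula appears in \cite{M}, and our treatment of the escape rate is essentially the replacement trick of \cite{MS}. Bounding an entropy by counting points near a geodesic is in the spirit of Kaimanovich's strip criterion \cite{K}. The fact that the walk stays close to a geodesic is known \cite{BHM2,MS}, and we prove what we need in Section~\ref{secexc}. Two classical theorems are used without proof: an amenable hyperbolic group is virtually cyclic \cite[Chapter 8]{GH}, and nondegenerate random walks on nonamenable groups have spectral radius less than one \cite{DG}.

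Throughout, $C$ denotes a finite constant whose value can change at each occurrence. It may depend on $G$, $S$, $F$ and the neighborhood $\O$, but not on $n$ or on $p\in\O$.

\section{Preliminaries}

\subsection{Hyperbolic groups}

Let $d(x,y)=|x^{-1}y|$ and $b=\#S+1\ge2$. A ball of real radius $\rho\ge0$ has at most $b^\rho$ elements. We use hyperbolicity in its four-point form, which holds for every choice of $S$ \cite{GH}: there is $\delta>0$ such that, for all $x,y,z,w\in G$,
\begin{equation}\label{hyp}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta .
\end{equation}
For $z\in G$, consider the two Gromov products
\[
D_z(x)=\tfrac12\bigl(|x|+d(x,z)-|z|\bigr),\qquad
\tau_z(x)=\tfrac12\bigl(|x|+|z|-d(x,z)\bigr).
\]
They play the role of coordinates across and along a geodesic from $e$ to $z$. By the triangle inequality, $0\le\tau_z\le|z|$, and $D_z$ is nonnegative and $1$-Lipschitz. Also, $D_z(e)=D_z(z)=0$.

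\begin{lem}\label{geom}
For all $x,y,z\in G$:
\begin{enumerate}
\item[\rm(i)] $d(x,y)\le D_z(x)+D_z(y)+|\tau_z(x)-\tau_z(y)|+2\delta$;
\item[\rm(ii)] if $D_z(x)+D_z(y)>d(x,y)+2\delta$, then $|\tau_z(x)-\tau_z(y)|\le\delta$;
\item[\rm(iii)] $\sum_{u\in G}b^{-2D_z(u)}\le C(|z|+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\alpha=D_z(x)+D_z(y)$ and $\beta=|\tau_z(x)-\tau_z(y)|$. Take $w=e$ in (\ref{hyp}) and subtract $|z|$ from the three sums. They become $d(x,y)$ and, in some order, $\alpha+\beta$ and $\alpha-\beta$. Each of these three numbers thus exceeds the larger of the other two by at most $2\delta$. For $d(x,y)$, this is (i). In (ii) we have $\alpha+\beta>d(x,y)+2\delta$, so necessarily $\alpha+\beta\le\alpha-\beta+2\delta$.

For (iii), choose a geodesic $e=\gamma_0,\gamma_1,\dots,\gamma_{|z|}=z$, so that $D_z(\gamma_j)=0$ and $\tau_z(\gamma_j)=j$. For $j=\lfloor\tau_z(u)\rfloor$, (i) gives $d(u,\gamma_j)\le D_z(u)+1+2\delta$. Therefore
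\[
\sum_u b^{-2D_z(u)}\le b^{2+4\delta}\sum_{j=0}^{|z|}\sum_u b^{-2d(u,\gamma_j)}
\le b^{2+4\delta}(|z|+1)\sum_{m\ge0}b^{-m}.\qedhere
\]
\end{proof}

\subsection{Random walks}

Given $p\in\M(F)$, let $\omega_1,\omega_2,\dots$ be independent with law $p$, and set $X_0=e$, $X_n=\omega_1\cdots\omega_n$. For $i\le j$, the element $X_i^{-1}X_j$ has law $p^{(j-i)}$ and length at most $r(j-i)$, where $r=\max_{s\in F}|s|$. The following estimate is standard.

\begin{lem}\label{decay}
Suppose that $G$ is nonamenable. For every $p_0\in\M(F)$, there are a convex neighborhood $\O$ of $p_0$ and constants $C$ and $\zeta\in(0,1)$ such that
\[
p(s)\ge 1/C,\qquad p^{(m)}(x)\le C\zeta^m\qquad(p\in\O,\ s\in F,\ x\in G,\ m\ge0).
\]
\end{lem}

\begin{proof}
The operator $P_pf=f\star p$ on $\ell^2(G)$ has norm at most $1$ and is norm continuous in $p$. We use the theorem of Derriennic and Guivarc'h \cite{DG}, which is Kesten's criterion without symmetry: if the support of $p$ generates the nonamenable group $G$, the spectral radius of $P_p$ is less than $1$. Hence $\|P_{p_0}^{k}\|<\zeta^{k}$ for some $k\ge1$ and $\zeta\in(0,1)$. On a small ball $\O$ around $p_0$, this inequality persists and the weights $p(s)$ are bounded below. For $p\in\O$, we get $p^{(m)}(x)\le\|P_p^m\|\le\zeta^{m-k}$.
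\end{proof}

In Sections~\ref{secexc} and~\ref{secstep}, $G$ is hyperbolic and nonamenable, and $p$ belongs to such a neighborhood $\O$.

\section{Excursions}\label{secexc}

In this section we prove the first-moment deviation inequality of \cite{BHM2,MS}. The argument is the one commonly used for the Morse lemma. A path makes little progress during an excursion far from a geodesic, and by Lemma~\ref{decay} slow progress is exponentially unlikely.

\begin{prop}\label{dev}
For all $0\le k\le n$, we have $\E\,D_{X_n}(X_k)\le C$.
\end{prop}

\begin{proof}
Choose an integer $N\ge1$ with $\theta:=\zeta b^{\delta/N}<1$, and set $R=Nr+\delta$ and $R'=2R+2r+3\delta$. Write $D=D_{X_n}$ and $\tau=\tau_{X_n}$.

Suppose that $D(X_k)>R+r$. Since $D(X_0)=D(X_n)=0$, there are a last time $i<k$ and a first time $j>k$ at which the walk lies in $\{D\le R+r\}$, and $j\le n$. Put $m=j-i$. One step changes $D$ by at most $r$, so $D(X_k)\le R+r+rm$, and $D(X_l)>R$ for all $i\le l\le j$.

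Cut $[i,j]$ into $\lceil m/N\rceil$ intervals with integer endpoints and length at most $N$. Since $2R>Nr+2\delta$, Lemma~\ref{geom}(ii) applies to the positions at the two ends of each interval. Summing, $|\tau(X_i)-\tau(X_j)|\le\delta(m/N+1)$, and Lemma~\ref{geom}(i) gives
\begin{equation}\label{slow}
d(X_i,X_j)\le \delta(j-i)/N+R'.
\end{equation}

For fixed integers $i<j$, let $A_{ij}$ be the event (\ref{slow}). We have shown that every trajectory satisfies
\[
D(X_k)\le R+r+r\sum_{0\le i<k<j\le n}(j-i)\,\mathbf 1_{A_{ij}} .
\]
At most $m$ pairs in this sum have $j-i=m$. For each of them, Lemma~\ref{decay} gives
\[
\P(A_{ij})\le C\zeta^m\, b^{\delta m/N+R'}=Cb^{R'}\theta^m .
\]
Thus $\E\,D(X_k)\le R+r+Crb^{R'}\sum_{m\ge1} m^2\theta^m$.
\end{proof}

\section{A random step has bounded influence}\label{secstep}

Fix $n\ge1$. Let $K$ be uniform on $\{1,\dots,n\}$ and independent of the walk, and set
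\[
U=\omega_1\cdots\omega_{K-1},\qquad\sigma=\omega_K,\qquad V=\omega_{K+1}\cdots\omega_n,
\]
so that $X_n=U\sigma V$. Denote by $\pi$ the law of $(U,V)$. Then
\begin{equation}\label{indep}
\P(U=u,\ \sigma=s,\ V=v)=\frac1n\sum_{k=1}^np^{(k-1)}(u)\,p(s)\,p^{(n-k)}(v)=p(s)\,\pi(u,v).
\end{equation}
In other words, $\sigma$ has law $p$ and is independent of the pair $(U,V)$.

\begin{prop}\label{influence}
For all $n\ge1$,
\[
\E\,\Bigl|\,|X_n|-|U|-|V|\,\Bigr|\le C
\qquad\text{and}\qquad
\E\,\Bigl|\ln p^{(n)}(X_n)-\ln\bigl(n\pi(U,V)\bigr)\Bigr|\le C .
\]
\end{prop}

\begin{proof}
Let $\Delta=D_{X_n}(U)$. Averaging Proposition~\ref{dev} over $k$ gives $\E\Delta\le C$. The first bound follows, because $|X_n|=|U|+|\sigma V|-2\Delta$, and $|\sigma V|$ differs from $|V|$ by at most $r$.

For $u\in G$ and $s\in F$, let $M(u,s)$ be the number of $k\in\{1,\dots,n\}$ such that $X_{k-1}=u$ and $\omega_k=s$. For $z\in F^n$, set
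\[
w_z(u,s)=\E\bigl[M(u,s)\bigm| X_n=z\bigr]=n\,\P\bigl(U=u,\ \sigma=s\bigm| X_n=z\bigr),
\]
and consider the positive random variable $W=w_{X_n}(U,\sigma)$. The triples $(U,\sigma,X_n)$ and $(U,\sigma,V)$ determine each other, so by (\ref{indep}),
\[
W=\frac{n\,\pi(U,V)\,p(\sigma)}{p^{(n)}(X_n)} .
\]
As $|\ln p(\sigma)|\le C$, it suffices to show that $\E|\ln W|\le C$.

On the one hand, $\sum_{u,s}M(u,s)^2$ is at most the number of pairs $0\le i,j<n$ with $X_i=X_j$. Hence, by Jensen's inequality and Lemma~\ref{decay},
\begin{equation}\label{upper}
\E W=\frac1n\sum_{z}p^{(n)}(z)\sum_{u,s}w_z(u,s)^2
\le\frac1n\,\E\sum_{u,s}M(u,s)^2
\le2\sum_{m\ge0}p^{(m)}(e)\le C.
\end{equation}
On the other hand, by Lemma~\ref{geom}(iii) and since $|z|\le rn$ on $F^n$,
\begin{equation}\label{lower}
\E\bigl[W^{-1}b^{-2\Delta}\bigr]
=\frac1n\sum_zp^{(n)}(z)\sum_{u,s:\ w_z(u,s)>0}b^{-2D_z(u)}
\le \#F\cdot\frac{C(rn+1)}{n}\le C.
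\end{equation}
Applying $\ln y\le y$ to $y=W$ and to $y=W^{-1}b^{-2\Delta}$, we obtain
\[
|\ln W|\le W+W^{-1}b^{-2\Delta}+2\Delta\ln b .
\]
The right-hand side has bounded expectation, by (\ref{upper}), (\ref{lower}) and $\E\Delta\le C$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume first that $G$ is nonamenable, and let $\O$ be given by Lemma~\ref{decay}. For $p,q\in\O$ and $t\in[0,1]$, the probability $p_t=p+t(q-p)$ belongs to $\O$. Fix $t$, and use the notation of Section~\ref{secstep} for the walk directed by $p_t$. The function $g=(q-p)/p_t$ on $F$ satisfies
\[
\E\,g(\sigma)=0,\qquad\max_F|g|\le C\|p-q\| .
\]
The logarithmic derivative in $t$ of $p_t(s_1)\cdots p_t(s_n)$ is $g(s_1)+\dots+g(s_n)$. So, for every function $f$ on $F^n$,
\[
\frac1n\sum_{x\in F^n}f(x)\,\frac{d}{dt}p_t^{(n)}(x)
=\frac1n\sum_{k=1}^n\E\bigl[g(\omega_k)f(X_n)\bigr]
=\E\bigl[g(\sigma)f(X_n)\bigr].
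\]
The left-hand side is the derivative of $L_n(p_t)/n$ when $f(x)=|x|$, and the derivative of $H_n(p_t)/n$ when $f(x)=-1-\ln p_t^{(n)}(x)$. Since $g(\sigma)$ is centered and independent of $(U,V)$, adding a function of $(U,V)$ to $f(X_n)$ does not change the right-hand side. Hence
\begin{align*}
\frac1n\frac{d}{dt}L_n(p_t)&=\E\Bigl[g(\sigma)\bigl(|X_n|-|U|-|V|\bigr)\Bigr],\\
\frac1n\frac{d}{dt}H_n(p_t)&=\E\Bigl[g(\sigma)\Bigl(\ln\bigl(n\pi(U,V)\bigr)-\ln p_t^{(n)}(X_n)\Bigr)\Bigr].
\end{align*}
By Proposition~\ref{influence}, both are at most $C\|p-q\|$ in absolute value, uniformly in $n$ and $t$. Integrating over $t\in[0,1]$ and letting $n\to\infty$ proves the theorem in this case.

Assume now that $G$ is amenable. Then $G$ has an infinite cyclic subgroup $\langle a\rangle$ of finite index. Choose a set $T\ni e$ of representatives of its right cosets, and write each $x\in G$ as $a^{\varphi(x)}\bar x$, with $\varphi(x)\in\mathbb Z$ and $\bar x\in T$. We have
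\[
\varphi(X_n)=\sum_{k=1}^n\varphi(\bar X_{k-1}\omega_k).
\]
The summands are bounded, so $X_n$ takes at most $Cn$ values, and $h_p=0$. The pairs $(\bar X_{k-1},\omega_k)$ form a Markov chain on $T\times F$, which is irreducible because $\bigcup_nF^n=G$. Each $s\in F$ permutes the cosets, so the stationary law is the product of the uniform law on $T$ with $p$. By the law of large numbers for finite Markov chains, almost surely,
\[
\frac{\varphi(X_n)}n\longrightarrow\Lambda(p):=\frac1{\#T}\sum_{y\in T}\sum_{s\in F}p(s)\,\varphi(ys).
\]
Let $\lambda=\lim_{m\to\infty}|a^m|/m$, which exists by subadditivity. Since $X_n$ is at bounded distance from $a^{\varphi(X_n)}$, we have $|X_n|/n\to\lambda|\Lambda(p)|$ almost surely. By bounded convergence, $\ell^S_p=\lambda|\Lambda(p)|$. This is Lipschitz in $p$ because $\Lambda$ is linear. \qed

\begin{rem}\label{local}
The constants in Theorem~\ref{main} must depend on $\O$. Let $G$ be free on $a_1,a_2$, let $F=S=\{a_1^{\pm1},a_2^{\pm1}\}$, and take $p(a_1^{\pm1})=\frac12-\varepsilon$ and $p(a_2^{\pm1})=\varepsilon$. The classical formulas recalled in \cite[Section 2]{GL} state that
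\[
p(a_i)=\frac{\nu_i(1-\nu_i)}{A(1-2\nu_i)},\qquad
\ell_p^S=\frac{1-2\nu_1^2-2\nu_2^2}{A},\qquad
h_p=\frac2A\sum_{i=1}^2\nu_i(1-\nu_i)\ln\frac{1-\nu_i}{\nu_i},
\]
where $\nu_1,\nu_2$ are positive with sum $\frac12$, and $A=1+2\sum_i\nu_i^2/(1-2\nu_i)$. As $\varepsilon\to0$, we have $\nu_2\to0$, $A\sim1/(4\nu_2)$ and $\varepsilon\sim4\nu_2^2$. Thus $\ell^S_p\sim\sqrt\varepsilon$ and $h_p\sim\varepsilon\ln(1/\varepsilon)$, and neither function is uniformly Lipschitz on $\M(F)$.
\end{rem}

\end{document}
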